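\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\W{\mathbb{W}}
\def\ii{\mathrm i}
\def\dd{\mathrm d}
\def\e{\mathrm e}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\1{{\bf 1}}
\def\limd{\stackrel{\rm d}{\longrightarrow}}
\newcommand{\noi}{\noindent}

\begin{document}

\title{Estimation of duration-driven long memory and scaling transition in the bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limits of the local Whittle and log-periodogram estimators of the memory parameter when long memory is produced by heavy-tailed durations with index $\alpha\in(1,2)$. Two classes of processes are treated: (I) shot-noise and (II) regenerative. They contain the infinite source Poisson, ON/OFF, renewal-reward and error duration models, for which the consistency of these estimators has been an open problem. With $n$ observations and $m$ frequencies, both estimators are consistent if and only if $m/n^{1-1/\alpha}\to\infty$. If this ratio tends to $0$, both converge to $0$. If it has a positive finite limit, both converge in distribution to nondegenerate functionals of a Poisson process of pulses. In the consistent range the local Whittle estimator is asymptotically normal at the rate $(n(m/n)^\alpha)^{1/2}$, which is always slower than the classical rate $m^{1/2}$. The proofs carry the slow/intermediate/fast trichotomy of aggregated network traffic over to the frequency domain.

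\medskip
{\small\noi {\it Keywords:} long-range dependence, heavy tails, local Whittle estimator, log-periodogram regression, shot-noise process, regenerative process, scaling measure, scaling transition, ON/OFF process, M/G/$\infty$ queue, concentration function}
\end{abstract}

\section{Introduction}

Long memory in traffic, financial and macroeconomic data is usually measured by fitting a power law $\omega^{-2d}$ to the periodogram near the origin. Given observations $X(1),\dots,X(n)$ and a bandwidth $m=m_n$ with $m\to\infty$ and $m/n\to0$, put
\[
\omega_j:=\frac{2\pi j}{n},\qquad D_j:=\sum_{t=1}^nX(t)\e^{\ii\omega_jt},\qquad \ell_j:=\log j-\frac1m\sum_{i=1}^m\log i .
\]
The two standard estimators of $d$ are the {\it local Whittle} estimator \cite{kun,robW} and the {\it log-periodogram} estimator \cite{gph,robL}:
\begin{equation}\label{est}
\hat d^{\,W}:=\mathop{\rm argmin}_{\delta\in\R}\sum_{j=1}^m\e^{2\delta\ell_j}|D_j|^2,\qquad
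\hat d^{\,L}:=-\frac{\sum_{j=1}^m\ell_j\log|D_j|}{\sum_{j=1}^m\ell_j^2}.
\end{equation}
For Gaussian processes both are asymptotically normal at the rate $m^{1/2}$ under suitable restrictions on $m$. In particular $m^{1/2}(\hat d^{\,W}-d)\limd N(0,1/4)$, and $\hat d^{\,W}$ is consistent for every bandwidth as above \cite{robW}. The theory extends to linear processes \cite{robW,vel}, stochastic volatility models \cite{hms}, and several classes of nonlinear transformations and filters \cite{dgh,shaowu}.

These results do not cover the other main mechanism of long memory, namely heavy-tailed {\it durations}. Its basic models are the infinite source Poisson and ON/OFF processes of teletraffic theory \cite{mrrs}, the renewal-reward process of Taqqu and Levy \cite{tl}, and the error duration process of Parke \cite{parke}. All of them have the form
\begin{equation}\label{X}
X(t)=\sum_{k\in\Z}W_k(t-T_k),\qquad t\in\Z,
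\end{equation}
where the pulses $W_k$ have random lengths with tail index $\alpha\in(1,2)$. In class (I) (shot-noise) the pulses may overlap. In class (II) (regenerative) each pulse starts when the preceding one ends. In the four models the variance of the partial sums grows like $n^{3-\alpha}$, so the memory parameter is
\[
d:=1-\alpha/2\in(0,1/2).
\]

Whether \eqref{est} estimates $d$ in these models is a question that goes back to Hsieh, Hurvich and Soulier \cite{hhs}; see also the survey \cite{dhhs}. For the Taqqu--Levy and Parke processes, \cite{hhs} proved that an individual $D_j$ is asymptotically stable at low frequencies and Gaussian at high ones, the change occurring near $j=n^{1-1/\alpha}$. The estimator $\hat d^{\,L}$ was studied there by simulation. Fa\"y, Roueff and Soulier \cite{frs} constructed a wavelet estimator for the infinite source Poisson process and bounded its rate of convergence. Doukhan, Roueff and Rynkiewicz \cite{drr} proved consistency of a parametric Whittle estimator for trawl processes. To our knowledge, consistency of \eqref{est} has not been proved in any of the four models.

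We solve this problem using the approach of Leipus, Pilipauskait\.e and Surgailis \cite{lps} to aggregated traffic, which builds on \cite{mrrs,gk}. They sum about $\lambda^\gamma$ independent shot-noise or regenerative inputs over a time window of length $\lambda$. For rectangular pulses the limit is stable if $\gamma<\gamma_0=\alpha-1$ and Gaussian if $\gamma>\gamma_0$. At $\gamma_0$ it is a Poisson integral whose intensity is a {\it scaling measure} $\nu$ on the space of pulses. Regenerative inputs are handled by centering each cycle.

A single time series contains such an aggregation scheme. The lowest $m$ frequencies resolve time at the scale $\lambda=1/\omega_m$, and the sample consists of $2\pi m$ windows of this length. Thus the bandwidth plays the role of the number of sources. The relevant parameter is
\begin{equation}\label{sn}
s_n:=n^{1/\alpha}\omega_m=\frac{2\pi m}{n^{1-1/\alpha}},\qquad\text{for which}\quad s_n^\alpha=2\pi m/\lambda^{\gamma_0}.
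\end{equation}
We prove that if $s_n\to s$, then each of the two estimators satisfies
\begin{equation}\label{tri}
\hat d\ \limd\ \begin{cases}d,&s=\infty,\\ 0,&s=0,\\ \text{a nondegenerate functional of a Poisson process with intensity }\nu,&0<s<\infty.\end{cases}
\end{equation}

The paper is organized as follows. Section \ref{s:lim} states the assumptions and studies the limits in \eqref{tri}. Section \ref{s:per} proves the scaling transition for averages of functions of the periodogram (Theorem \ref{thm1}). There each cycle is centered by a constant that depends on the frequency, which makes $D_j$ a martingale up to a bounded error in both classes. Section \ref{s:est} contains the main results: the trichotomy \eqref{tri} (Theorem \ref{thm2}) and the central limit theorem for $\hat d^{\,W}$ (Theorem \ref{thm3}). Section \ref{s:ex} verifies the assumptions for the four models. Section \ref{s:small} bounds the probability of small periodogram values. Because of this bound, $\hat d^{\,L}$ needs no trimming, pooling or density assumption, and $X$ may take only the values $0$ and $1$.

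Some questions are not treated here. We do not find the fluctuations of $\hat d^{\,L}$ when $s=\infty$. We also work with power tails without slowly varying factors, and with integer cycle lengths in class (II).

\smallskip
{\it Notation.} $C$ and $c$ are positive constants that may change from line to line, and $x_j:=j/m$. We write $\W:=L^1(0,\infty)$, with norm $\|\cdot\|$. For $w\in\W$ and $r>0$, $\hat w(x):=\int_0^\infty\e^{\ii xt}w(t)\dd t$ and $w^{(r)}:=w(\cdot/r)$. An estimator in \eqref{est} is set to $0$ when it is not uniquely defined; the proofs show that this has probability tending to $0$.

\section{Pulses and limit spectra}\label{s:lim}

A generic {\it cycle} is a random element $(Z,W,R,B)$. Here $Z,R\in\N=\{1,2,\dots\}$, the pulse $W=\{W(t),t\in\Z\}$ is real and vanishes outside $[0,R)$, and $B\ge1\vee\sum_t|W(t)-W(t-1)|$. In \eqref{X}, $T_0\le0<T_1$ and $T_{k+1}-T_k=Z_k$. The two classes are defined as follows.

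\smallskip
\noi (I) $Z=1$, $T_k=k$, and the cycles with $k\in\Z$ are i.i.d.

\smallskip
\noi (II) $R=Z$, and $X$ is the stationary regenerative process on $\Z$ with this generic cycle. Thus the cycles with $k\ge1$ are i.i.d.\ and independent of $T_1$, and cycle $0$ is length-biased.

\smallskip
Fix $\alpha\in(1,2)$. Our first assumption, for a given $p\ge2$, is
\begin{equation}\tag{A$_p$}
\sup_{x>0}x^\alpha\P(R>x)<\infty,\qquad \lim_{K\to\infty}\sup_{x>0}x^\alpha\E[B^p\1(B>K,R>x)]=0.
\end{equation}
It implies $\E[B^p\1(R>x)]\le Cx^{-\alpha}$, and hence
\begin{equation}\label{BR}
\E(BR\wedge x)^2\le\E B^2(R\wedge x)^2\le Cx^{2-\alpha},\qquad \P(BR>x)\le Cx^{-\alpha}.
\end{equation}
In particular $\E BR$, $\E|X(0)|$ and $\mu:=\E Z$ are finite. Put $V:=W$ in class (I) and $V(t):=(W(t)-\E X(0))\1(0\le t<Z)$ in class (II). In the latter case $\E\sum_tV(t)=0$. The rescaled pulse $V_\lambda:=V(\lfloor\lambda\,\cdot\rfloor)\in\W$ has variation at most $CB$, so
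\begin{equation}\label{Vhat}
\|V_\lambda\|\le CBR/\lambda,\qquad |\hat V_\lambda(x)|\le CB\big((R/\lambda)\wedge x^{-1}\big),\quad x>0.
\end{equation}
Our second assumption describes the shape of a long pulse.

\smallskip
\noi (S) {\it There is a measure $\nu$ on $\W\setminus\{0\}$, finite outside every ball around $0$ and with $\nu(\hat w(0)\ne0)>0$, such that $\mu^{-1}\lambda^\alpha\E f(V_\lambda)\to\int f\dd\nu$ as $\lambda\to\infty$, for every bounded continuous $f$ vanishing near $0$.}

\smallskip
Assumptions (A$_2$) and (S) are in force throughout. Since $V_\lambda^{(r)}=V_{\lambda/r}$, we have
\begin{equation}\label{scal}
\nu\{w:w^{(r)}\in\cdot\,\}=r^\alpha\nu,\qquad r>0.
\end{equation}
In the terminology of \cite{lps}, $\nu$ is an $(\alpha-1,1)$-scaling measure. By \eqref{scal}, both $\nu(\|w\|>x)$ and $\nu(|\hat w(0)|>x)$ are positive multiples of $x^{-\alpha}$. The set of $w$ not supported in $[0,K]$ is open, so its $\nu$-measure is at most $\sup_\lambda\lambda^\alpha\P(R>K\lambda)\le CK^{-\alpha}$. Hence $\nu$-a.e.\ $w$ has compact support, and $\hat w$ is entire.

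The next lemma extends (S) to unbounded functionals.

\begin{lem}\label{lem1}
Assume {\rm(A$_p$)} and let $0\le\varrho<\alpha$. Put $U_\lambda:=B^p\min\{(R/\lambda)^2,(R/\lambda)^\varrho\}$ and $E_K:=\{B\le K,\ \lambda/K<R\le K\lambda\}$.

\smallskip
\noi (i) $\sup_\lambda\lambda^\alpha\E U_\lambda<\infty$ and $\lim_{K\to\infty}\sup_\lambda\lambda^\alpha\E[U_\lambda\1(E_K^c)]=0$.

\smallskip
\noi (ii) Let $f$ be continuous on $\W$ with $f(0)=0$. Let $\eta_\lambda$ be r.v.s such that $|\eta_\lambda|+|f(V_\lambda)|\le CU_\lambda$ and, for every $K$, $\eta_\lambda-f(V_\lambda)\to0$ uniformly on $E_K$ as $\lambda\to\infty$. Then $f\in L^1(\nu)$ and $\mu^{-1}\lambda^\alpha\E\eta_\lambda\to\int f\dd\nu$.
\end{lem}

\noi{\bf Proof.} (i) Let $\phi(r):=r^2\wedge r^\varrho$. Then
\[
\lambda^\alpha\E[U_\lambda\1(B>K)]=\lambda^\alpha\int_0^\infty\phi'(r)\,\E[B^p\1(B>K,R>\lambda r)]\,\dd r .
\]
Since $\int_0^\infty\phi'(r)r^{-\alpha}\dd r<\infty$, this is bounded for $K=0$ and tends to $0$ as $K\to\infty$, uniformly in $\lambda$. Integrating by parts in the same way, the events $R\le\lambda/K$ and $R>K\lambda$ contribute at most $CK^{\alpha-2}$ and $CK^{\varrho-\alpha}$.

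\smallskip
\noi (ii) By (i) and $\P(E_K)\le CK^\alpha\lambda^{-\alpha}$, we may take $\eta_\lambda=f(V_\lambda)$. Let $\chi_\epsilon:\W\to[0,1]$ be continuous, equal to $1$ where $\|w\|\ge\epsilon$ and $|f|\le1/\epsilon$, and equal to $0$ where $\|w\|\le\epsilon/2$ or $|f|\ge2/\epsilon$. Then (S) applies to $f\chi_\epsilon$ and $|f|\chi_\epsilon$, and (i) with Fatou's lemma gives $f\in L^1(\nu)$. For fixed $K$ and small $\epsilon$, we have $|f(1-\chi_\epsilon)|(V_\lambda)\le\sup_{\|w\|<\epsilon}|f(w)|$ on $E_K$. Together with (i), this shows that $\sup_\lambda\lambda^\alpha\E|f(1-\chi_\epsilon)|(V_\lambda)\to0$ as $\epsilon\to0$, and the claim follows. \hfill$\Box$

\medskip
By \eqref{Vhat} and Lemma \ref{lem1}, $c_\nu:=\int|\hat w(1)|^2\nu(\dd w)$ is finite. By \eqref{scal}, $\int|\hat w(x)|^2\nu(\dd w)=c_\nu x^{-2d}$ for all $x>0$, so $c_\nu>0$.

We can now define the limits. Let $\{w_i\}$ be a Poisson process with intensity $\nu$. The sum $\sum_i\|w_i\|^2$ is a finite positive $(\alpha/2)$-stable r.v. Let $\theta_i$ be i.i.d.\ uniform on $[0,2\pi]$ and let $\mathcal N$ be circular complex Gaussian with $\E|\mathcal N|^2=1$, all independent of $\{w_i\}$. Write $\E_*$ for the expectation given $\{w_i\}$. For $x\in(0,1]$ set
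\begin{equation}\label{Y}
Y_s(x):=\sum_i\e^{\ii\theta_i}\hat w_i(sx)\quad(0\le s<\infty),\qquad Y_\infty(x):=c_\nu^{1/2}x^{-d}\mathcal N,
\end{equation}
and
\begin{equation}\label{Gs}
G_s(\delta):=\int_0^1(1+\log x)x^{2\delta}\,\E_*|Y_s(x)|^2\dd x,\qquad d_s^L:=-\int_0^1(1+\log x)\,\E_*\log|Y_s(x)|\,\dd x .
\end{equation}
Here $\delta>-1/2$ if $s<\infty$, and $\delta>d-1/2$ if $s=\infty$. For finite $s$,
\[
G_s(\delta)=\sum_i\psi_{s,\delta}(w_i),\qquad\psi_{s,\delta}(w):=\int_0^1(1+\log x)x^{2\delta}|\hat w(sx)|^2\dd x .
\]

\begin{prop}\label{prop1}
(i) Almost surely, $\int_0^1|1+\log x|\,\E_*\big|\log|Y_s(x)|\big|\dd x<\infty$, the function $G_s$ has a unique zero $d^W_s$, and $G_s(\delta)$ has the sign of $\delta-d_s^W$. Moreover $d_0^W=d_0^L=0$ and $d^W_\infty=d^L_\infty=d$.

\smallskip
\noi (ii) Let $0<s<\infty$. For every $\delta>-1/2$ we have $\psi_{s,\delta}\neq0$ $\nu$-a.e.\ and $\P(G_s(\delta)=0)=0$. Thus $d_s^W$ has a continuous distribution. The r.v.\ $d_s^L$ is not a.s.\ constant.
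\end{prop}

\noi{\bf Proof.} (i) We use $\int_0^1(1+\log x)x^{u}\dd x=u/(1+u)^2$ for $u>-1$, and $\int_0^1(1+\log x)\log x\,\dd x=1$. These identities settle the case $s=\infty$.

Let $s<\infty$. Almost surely there is a point, say $w_1$, with $\hat w_1(0)\ne0$. So $\E_*|Y_s(x)|^2=\sum_i|\hat w_i(sx)|^2$ is continuous on $[0,1]$, positive at $0$, and positive a.e. The function $\delta\mapsto\int_0^1(\e x)^{2\delta}\E_*|Y_s(x)|^2\dd x$ is therefore strictly convex and tends to $\infty$ at both ends of $(-1/2,\infty)$. Its derivative is $2\e^{2\delta}G_s(\delta)$, which proves the statement about $G_s$. Jensen's formula (for the average over $\theta_1$) and Jensen's inequality give
\begin{equation}\label{jen}
\log|\hat w_1(sx)|\ \le\ \E_*\log|Y_s(x)|\ \le\ \tfrac12\log\Big(|\hat w_1(sx)|^2+\sum_{i\ne1}\|w_i\|^2\Big).
\end{equation}
The left side is square integrable on $(0,1)$, and $\E_*\log^+|Y_s(x)|$ is bounded in $x$. This proves the integrability. Finally, $Y_0(x)$ does not depend on $x$, so $d_0^W=d_0^L=0$.

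\smallskip
\noi (ii) We first note that, for $\varphi$ locally in $L^q[0,\infty)$ with some $q>1$,
\begin{equation}\label{const}
\int_0^1(1+\log x)\varphi(rx)\dd x=0\ \text{ for a.e. }r>0\quad\Longrightarrow\quad\varphi\text{ is a.e.\ constant}.
\end{equation}
Indeed, for $\Phi(r):=\int_0^r\varphi$ the hypothesis reads $\Phi(r)=\int_0^r\Phi(y)y^{-1}\dd y$, so $\Phi$ is linear.

For $w\ne0$, the function $y^{2\delta}|\hat w(sy)|^2$ is not constant, because it vanishes at $0$ if $\delta>0$ and at infinity if $\delta\le0$. By \eqref{const}, for $\nu$-a.e.\ $w$ the analytic function $r\mapsto\psi_{s,\delta}(w^{(r)})$ has at most countably many zeros. Fubini's theorem and \eqref{scal} give $\nu(\psi_{s,\delta}=0)=0$. Hence $G_s(\delta)$ is infinitely divisible with an infinite L\'evy measure, and it has no atoms by \cite[Thm.\ 27.4]{sato}.

Suppose that $d_s^L=d_*$ a.s.\ for a constant $d_*$. By the Mecke formula this remains true after a point $w$ is added to $\{w_i\}$, for $\nu$-a.e.\ $w$. Apply \eqref{jen} with $w$ in the role of $w_1$. Since $\sum_i\|w_i\|^2$ is arbitrarily small with positive probability, dominated convergence yields $-\int_0^1(1+\log x)\log|\hat w(sx)|\dd x=d_*$ for $\nu$-a.e.\ $w$. By \eqref{scal}, for $\nu$-a.e.\ $w$ the same identity holds with $\hat w(srx)$ in place of $\hat w(sx)$, for a.e.\ $r$. Take such a $w$ with $\hat w(0)\ne0$ and let $r\to0$ to get $d_*=0$. Then $|\hat w|$ is constant by \eqref{const}, contradicting the Riemann--Lebesgue lemma. \hfill$\Box$

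\section{Scaling transition for the periodogram}\label{s:per}

Assume that $s_n\to s\in[0,\infty]$ in \eqref{sn}. Define the time scale and the normalization by
\begin{equation}\label{bn}
\lambda:=\begin{cases}1/\omega_m,&s=\infty,\\ n^{1/\alpha},&s<\infty,\end{cases}\qquad\qquad b_n:=(n\lambda^{2-\alpha})^{1/2}.
\end{equation}
In both cases $\lambda\to\infty$, $\lambda\omega_m$ is bounded, and $\lambda\le b_n\le n^{1/\alpha}$ for large $n$.

\begin{theorem}\label{thm1}
Let $F$ be a bounded Lipschitz function on $[0,\infty)$, or let $F(y)=y^2$. Let $g$ be continuous on $(0,1]$ with $|g(x)|\le Cx^\tau$ for some $\tau>-1$. If $s=\infty$ and $F(y)=y^2$, assume $\tau>2d-1$. Then
\begin{equation}\label{per}
\frac1m\sum_{j=1}^mg(x_j)F\Big(\frac{|D_j|}{b_n}\Big)\ \limd\ \int_0^1g(x)\,\E_*F(|Y_s(x)|)\,\dd x .
\end{equation}
\end{theorem}

The sample contains of the order of $s_n^\alpha$ pulses longer than $1/\omega_m$. When this number is large, they average out and the periodogram follows the power law. When it is small, every pulse acts as a point mass and the periodogram is flat, at a random level. For i.i.d.\ data, deterministic and random limits of the empirical distribution of Fourier coefficients were found in \cite{fl} and \cite{knight}, under finite and infinite variance respectively. Here both types of limit occur for the same process.

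The proof uses a version of the cycle centering of \cite{mrrs,lps} that depends on the frequency. Let $\widetilde V(\omega):=\sum_tV(t)\e^{\ii\omega t}$ and $e_Z(\omega):=\sum_{0\le t<Z}\e^{\ii\omega t}$. Since $\E e_Z(0)=\mu$, for small $\omega\ge0$ we can define
\begin{equation}\label{xi}
a(\omega):=\frac{\E\widetilde V(\omega)}{\E e_Z(\omega)},\qquad\xi(\omega):=\widetilde V(\omega)-a(\omega)e_Z(\omega),\qquad\sigma^2(\omega):=\mu^{-1}\E|\xi(\omega)|^2 .
\end{equation}
Then $\E\xi(\omega)=0$. Let $\xi_k$ correspond to cycle $k$, and put
\[
N:=\#\{k:1\le T_k\le n\},\qquad M_j:=\sum_{k=1}^N\e^{\ii\omega_jT_k}\xi_k(\omega_j).
\]
Let $\mathcal F_k$ be generated by $T_1$ and the cycles $1,\dots,k$. Both $T_k$ and $\{k\le N\}$ are $\mathcal F_{k-1}$-measurable, so $M_j$ is a sum of at most $n$ martingale differences. Also $\E N=n/\mu$ and $N/n\to1/\mu$ a.s. In particular $\E|M_j|^2=n\sigma^2(\omega_j)$.

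\begin{lem}\label{lem2}
(i) For small $\omega$, $|\xi(\omega)|\le CB(R\wedge\omega^{-1})$. For every $K$, as $\lambda\to\infty$,
\begin{equation}\label{xiV}
\lambda^{-1}\xi(x/\lambda)=(1+o(1))\hat V_\lambda(x)+o(1)\quad\text{uniformly in }x\in[0,K]\text{ and on }\{R\le K\lambda\}.
\end{equation}
Moreover, $\sigma^2(\omega)\sim c_\nu\omega^{-2d}$ as $\omega\to0$.

\smallskip
\noi (ii) $\max_{j\le m}|D_j-M_j|=O_P(1)$.

\smallskip
\noi (iii) $\max_{1\le l\le2m}\big|\sum_{k=1}^N\e^{\ii\omega_lT_k}\big|=o_P(n)$.
\end{lem}

\noi{\bf Proof.} (i) The bound follows by summation by parts, since $Z\le R$ and $a$ is bounded near $0$. Next, $\hat V_\lambda(x)=\lambda^{-1}\widetilde V(x/\lambda)\int_0^1\e^{\ii xu/\lambda}\dd u$. We also have $|a(x/\lambda)|Z=o(\lambda)$ on $\{R\le K\lambda\}$, because $Z=1$ in class (I), while $a$ is continuous with $a(0)=0$ in class (II). This gives \eqref{xiV}. For the last claim apply Lemma \ref{lem1} with $p=2$, $\varrho=0$, $f(w)=|\hat w(1)|^2$ and $\eta_\lambda=|\xi(1/\lambda)|^2/\lambda^2$.

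\smallskip
\noi (ii) The process $\Gamma_t:=\sum_kB_kR_k\1(T_k\le t<T_k+R_k)$ is stationary and a.s.\ finite. Since $\sum_{t=1}^n\e^{\ii\omega_jt}=0$, we may replace each $W_k$ by its centered version $V_k$ in $D_j$. The result differs from $\sum_{k=1}^N\e^{\ii\omega_jT_k}\widetilde V_k(\omega_j)$ only through pulses that cover $0$ or $n$, hence by at most $C(\Gamma_0+\Gamma_n)$. Further,
\[
\Big|\sum_{k=1}^N\e^{\ii\omega_jT_k}e_{Z_k}(\omega_j)\Big|=\Big|\sum_{T_1\le t<T_{N+1}}\e^{\ii\omega_jt}-\sum_{t=1}^n\e^{\ii\omega_jt}\Big|\le\Gamma_0+\Gamma_n .
\]

\noi (iii) The sum equals $\sum_{t=1}^n(\1(t\in\{T_k\})-\mu^{-1})\e^{\ii\omega_lt}$. Cut $[1,n]$ into intervals of a fixed length $h$. On each of them the exponential varies by at most $2h\omega_m$. So the expectation of the maximum is at most
\[
n\,\E\big|h^{-1}\#\{k:1\le T_k\le h\}-\mu^{-1}\big|+2h\omega_mn+h .
\]
Divide by $n$, let $n\to\infty$, and then let $h\to\infty$. \hfill$\Box$

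\medskip
\noi{\bf Proof of Theorem \ref{thm1}.} For a complex vector $y=(y_j)$ put $\|y\|_g^2:=m^{-1}\sum_j|g(x_j)||y_j|^2$. By the Cauchy--Schwarz inequality, for both types of $F$,
\begin{equation}\label{cs}
\Big|\frac1m\sum_jg(x_j)\big(F(|y_j|)-F(|y'_j|)\big)\Big|\le C\|y-y'\|_g\big(1+\|y'\|_g+\|y-y'\|_g\big).
\end{equation}

\noi\underline{Case $s=\infty$.} By Lemma \ref{lem2} (i),
\begin{equation}\label{EM}
\E|M_j|^2/b_n^2=c_\nu x_j^{-2d}(1+o(1))\quad\text{uniformly in }j\le m .
\end{equation}
Lemma \ref{lem2} (ii) allows us to replace $D_j$ by $M_j$. This is immediate for Lipschitz $F$, and follows from \eqref{cs} and \eqref{EM} for $F(y)=y^2$. The terms with $j\le\epsilon m$ then contribute at most $C\epsilon^c$ in $L^1$, so it is enough to consider $j>\epsilon m$.

Take sequences $j\ne j'$ in $(\epsilon m,m]$ with $x_j\to x$ and $x_{j'}\to x'$. We claim that $(M_j,M_{j'})/b_n$ converges in distribution to a pair of independent r.v.s distributed as $Y_\infty(x)$ and $Y_\infty(x')$. We apply the martingale central limit theorem \cite[Cor.\ 3.1]{hh} and the Cram\'er--Wold device. Denote the differences of $M_j$ by $\Delta_{jk}$. Then
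\[
b_n^{-2}\sum_k\E[|\Delta_{jk}|^2\mid\mathcal F_{k-1}]=b_n^{-2}N\mu\sigma^2(\omega_j)\to c_\nu x^{-2d},
\]
and likewise for $j'$. The corresponding sums for $\Delta_{jk}^2$, $\Delta_{j'k}^2$, $\Delta_{jk}\Delta_{j'k}$ and $\Delta_{jk}\overline{\Delta_{j'k}}$ are bounded by $C_\epsilon n^{-1}|\sum_{k\le N}\e^{\ii\omega_lT_k}|$ with $l=2j$, $2j'$, $j+j'$ and $|j-j'|$. They tend to $0$ in probability by Lemma \ref{lem2} (iii). Finally, $|\xi(\omega_j)|\le C_\epsilon B(R\wedge\lambda)$ and $b_n/\lambda=s_n^{\alpha/2}\to\infty$. So a difference can exceed a fixed multiple of $b_n$ only if $B>K_n$, where $K_n\to\infty$. The Lindeberg condition follows from Lemma \ref{lem1} (i), and the claim is proved.

By the claim and \eqref{EM}, the r.v.s $|M_j|^2/b_n^2$, $j>\epsilon m$, are uniformly integrable. Hence we may assume that $F$ is bounded. Arguing along subsequences, the claim gives $\E F(|M_j|/b_n)-\E F(|Y_\infty(x_j)|)\to0$ uniformly in $j$. It also shows that the covariances of distinct terms tend to $0$ uniformly. Chebyshev's inequality yields \eqref{per}.

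\smallskip
\noi\underline{Case $s<\infty$.} Now $b_n=\lambda$, $n=\lambda^\alpha$ and $\omega_j=s_nx_j/\lambda$. Fix $\epsilon\in(0,1)$ and put
\[
y_j^\epsilon:=\sum_{k=1}^N\e^{\ii\omega_jT_k}\hat V_{k,\lambda}(s_nx_j)\1(\|V_{k,\lambda}\|>\epsilon).
\]
We first show that $y^\epsilon_j$ approximates $D_j/\lambda$. Let $\mathcal S:=\{\|V_\lambda\|\le\epsilon,\ R\le\lambda/\epsilon\}$, and let $\mathcal S_k$ be the same event for cycle $k$. Then
\begin{equation}\label{split}
M_j=\sum_{k=1}^N\e^{\ii\omega_jT_k}\xi_k(\omega_j)\1(\mathcal S_k^c)-\E[\xi(\omega_j)\1(\mathcal S^c)]\sum_{k=1}^N\e^{\ii\omega_jT_k}+M_j^\epsilon,
\end{equation}
where $M_j^\epsilon$ is the martingale formed from the centered r.v.s $\xi_k(\omega_j)\1(\mathcal S_k)$.

By \eqref{xiV}, $|\xi(\omega_j)|\le2\epsilon\lambda$ on $\mathcal S$ for large $n$. So \eqref{BR} gives $\E|M^\epsilon_j|^2\le C\epsilon^{2-\alpha}\lambda^2$. On $\mathcal S^c$ we have $BR>c\epsilon\lambda$, so $\E[|\xi(\omega_j)|\1(\mathcal S^c)]\le C_\epsilon\lambda^{1-\alpha}$. By Lemma \ref{lem2} (iii), the middle term of \eqref{split} is $o_P(\lambda)$ uniformly in $j$. Outside an event of probability $C\epsilon^\alpha$, no cycle $1\le k\le N$ has $R_k>\lambda/\epsilon$. The first sum in \eqref{split} then runs over the cycles with $\|V_{k,\lambda}\|>\epsilon$. Their number and their norms are $O_P(1)$, so by \eqref{xiV} this sum equals $\lambda(y_j^\epsilon+o_P(1))$ uniformly in $j$. With Lemma \ref{lem2} (ii) we obtain
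\begin{equation}\label{appr}
\lim_{\epsilon\to0}\limsup_{n\to\infty}\P\big(\|(D_j/\lambda)_j-y^\epsilon\|_g>u\big)=0,\qquad u>0 .
\end{equation}

Next, $\max_{k\le n}|T_k-k\mu|=o_P(n)$. By (S) and the Poisson limit theorem, the finite configuration $\{(T_k/n,V_{k,\lambda}):1\le k\le N,\ \|V_{k,\lambda}\|>\epsilon\}$ converges in distribution to $\{(u_i,w_i):\|w_i\|>\epsilon\}$, where the marks $u_i$ are i.i.d.\ uniform on $[0,1]$. By Skorokhod's representation we may assume a.s.\ convergence. Denote the positions converging to $u_1,\dots,u_q$ by $u_{n1},\dots,u_{nq}$.

Almost surely $\sum_ih_iu_i\notin\Z$ for every nonzero $h\in\Z^q$. For each such $h$, the geometric sums $\sum_{j\le J}\exp\{2\pi\ii j\sum_ih_iu_{ni}\}$ are then bounded uniformly in $J$ and in large $n$. By Weyl's criterion, the points $(x_j,ju_{n1},\dots,ju_{nq})$, $j\le m$, become equidistributed in $[0,1]\times(\R/\Z)^q$. Convergence in $\W$ implies uniform convergence of Fourier transforms. Therefore
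\[
\frac1m\sum_jg(x_j)F(|y_j^\epsilon|)\ \limd\ \int_0^1g(x)\E_*F(|Y_s^\epsilon(x)|)\dd x,
\]
where $Y^\epsilon_s$ is the part of the series \eqref{Y} with $\|w_i\|>\epsilon$. The same argument shows that $\|y^\epsilon\|_g^2$ has a limit in distribution bounded by $C\sum_i\|w_i\|^2$, with $C$ independent of $\epsilon$. Finally, $\E_*|Y_s(x)-Y^\epsilon_s(x)|^2\le\sum_{\|w_i\|\le\epsilon}\|w_i\|^2\to0$ as $\epsilon\to0$. Now \eqref{per} follows from \eqref{cs}, \eqref{appr} and \cite[Thm.\ 3.2]{bill}. \hfill$\Box$

\section{Estimators of the memory parameter}\label{s:est}

\subsection{Slow, intermediate and fast bandwidths}

\begin{theorem}\label{thm2}
Let $X$ belong to class {\rm(I)} or {\rm(II)} and satisfy {\rm(A$_2$)} and {\rm(S)}. Let $m\to\infty$ and $m/n\to0$.

\smallskip
\noi (i) If $s_n\to s\in[0,\infty]$, then $\hat d^{\,W}\limd d^W_s$ and $\hat d^{\,L}\limd d^L_s$.

\smallskip
\noi (ii) Each of the two estimators converges in probability to $d$ if and only if $m/n^{1-1/\alpha}\to\infty$.
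\end{theorem}

Together with Proposition \ref{prop1}, this is \eqref{tri}. A small bandwidth is normally regarded as a protection against bias, but here it makes the process appear to have short memory. A power bandwidth $m=\lfloor n^u\rfloor$, $0<u<1$, is consistent for all $\alpha\in(1,2)$ exactly when $u\ge1/2$. If the minimization in \eqref{est} is restricted to a compact interval, then by convexity $\hat d^{\,W}$ and its limit are replaced by their projections on that interval.

For $\hat d^{\,L}$ we need the following lemma, which is proved in Section \ref{s:small}.

\begin{lem}\label{lem3}
Let $s_n\to s\in[0,\infty]$.

\smallskip
\noi (i) For every $K$, $\P(\min_{j\le m}|M_j|\le K)\to0$.

\smallskip
\noi (ii) There are events $\Omega_n$ with $\P(\Omega_n)\to1$ such that $\P(|M_j|\le\rho,\ \Omega_n)\le C(\rho/b_n)^{\alpha/2}$ for all large $n$, all $j\le m$ and all $1\le\rho\le b_n$.
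\end{lem}

\noi{\bf Proof of Theorem \ref{thm2}.} Part (ii) follows from part (i) and Proposition \ref{prop1} by passing to subsequences along which $s_n$ converges. To prove (i), note that $\ell_j=1+\log x_j+\epsilon_m$, where $\epsilon_m\to0$ does not depend on $j$. Also $m^{-1}\sum_j\ell_j^2\to1$.

\smallskip
\noi\underline{Step 1.} The local Whittle estimator. Put
\begin{equation}\label{Sn}
S_n(\delta):=\frac1{mb_n^2}\sum_{j=1}^m\ell_j\e^{2\delta\ell_j}|D_j|^2 .
\end{equation}
Apply Theorem \ref{thm1} with $F(y)=y^2$ and nonzero $g\ge0$ supported on either side of $1/\e$. It shows that, with probability tending to $1$, $D_j\ne0$ for some $j$ with $\ell_j<0$ and for some $j$ with $\ell_j>0$. On this event $S_n$ is strictly increasing and $\hat d^{\,W}$ is its only zero, so $\hat d^{\,W}\le\delta$ if and only if $S_n(\delta)\ge0$. By Theorem \ref{thm1}, $S_n(\delta)\limd\e^{2\delta}G_s(\delta)$ for every $\delta$ in the domain of $G_s$. Hence
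\[
\P(\hat d^{\,W}\le\delta)\to\P(G_s(\delta)\ge0)=\P(d_s^W\le\delta)
\]
whenever $\P(d^W_s=\delta)=0$. Since $d_s^W$ lies a.s.\ in the open domain of $G_s$, this proves $\hat d^{\,W}\limd d_s^W$.

\smallskip
\noi\underline{Step 2.} The log-periodogram estimator. Put $L_j:=\log(|D_j|/b_n)$. Since $\sum_j\ell_j=0$, we have $\hat d^{\,L}=-(1+o(1))m^{-1}\sum_j\ell_jL_j$. We claim that
\begin{equation}\label{L3}
m^{-1}\sum_{j=1}^m|L_j|^3=O_P(1).
\end{equation}
The positive parts are handled by $(\log^+y)^3\le Cy^2$ and Theorem \ref{thm1} with $g=1$. By Lemmas \ref{lem2} (ii) and \ref{lem3} (i), with probability tending to $1$ we have $|D_j|\ge|M_j|/2\ge1$ for all $j\le m$. By Lemma \ref{lem3} (ii),
\[
\E\Big[\1(\Omega_n)\Big(\log^+\frac{b_n}{|M_j|\vee1}\Big)^3\Big]\le C\int_0^\infty u^2\e^{-\alpha u/2}\dd u<\infty .
\]
This proves \eqref{L3}.

Let $F_K$ be the logarithm truncated at $\pm K$, a bounded Lipschitz function. By the Cauchy--Schwarz inequality,
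\[
\Big|\frac1m\sum_j\ell_j\big(L_j-F_K(|D_j|/b_n)\big)\Big|\le C\Big(\frac1{Km}\sum_j|L_j|^3\Big)^{1/2}.
\]
By Theorem \ref{thm1}, $m^{-1}\sum_j\ell_jF_K(|D_j|/b_n)\limd\int_0^1(1+\log x)\E_*F_K(|Y_s(x)|)\dd x$. As $K\to\infty$, this integral tends a.s.\ to $-d_s^L$ by Proposition \ref{prop1} (i). The result follows from \eqref{L3} and \cite[Thm.\ 3.2]{bill}. \hfill$\Box$

\subsection{Gaussian limit}

Let $d_n$ be the nonrandom solution $\delta$ of $\sum_{j=1}^m\ell_j\e^{2\delta\ell_j}\sigma^2(\omega_j)=0$. It exists and is unique for large $n$.

\begin{theorem}\label{thm3}
Assume {\rm(A$_4$)} and {\rm(S)}. Let $m/n\to0$ and $m/n^{1-1/\alpha}\to\infty$. Then $d_n\to d$ and
\begin{equation}\label{clt}
(n\omega_m^\alpha)^{1/2}(\hat d^{\,W}-d_n)\ \limd\ N(0,v),\qquad v:=\frac1{4c_\nu^2}\int\psi_{1,d}^2\,\dd\nu\in(0,\infty).
\end{equation}
If in addition
\begin{equation}\label{second}
\sigma^2(\omega)=c_\nu\omega^{-2d}(1+O(\omega^\beta)),\qquad\omega\to0\qquad(\exists\,\beta>0),
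\end{equation}
then $d_n-d=O(\omega_m^\beta)$.
\end{theorem}

The effective sample size in \eqref{clt} is the number of long pulses. It is much smaller than the number of frequencies, since $n\omega_m^\alpha/m=2\pi\omega_m^{\alpha-1}\to0$. Theorems \ref{thm2} and \ref{thm3} therefore show that, under (A$_4$), the usual confidence interval $\hat d^{\,W}\pm z/(2\sqrt m)$ has coverage tending to {\it zero}, for every $z$ and every bandwidth. Under \eqref{second}, the choice $\omega_m\asymp n^{-1/(\alpha+2\beta)}$ gives $\hat d^{\,W}-d=O_P(n^{-\beta/(\alpha+2\beta)})$. This is the rate found in \cite{hw} to be optimal for a tail index when $n$ durations are observed directly.

\medskip
\noi{\bf Proof.} Put $\kappa:=n\omega_m^\alpha=b_n^2/\lambda^2\to\infty$ and $\psi:=\psi_{1,d}$.

\smallskip
\noi\underline{Step 1.} Linearization. By Theorem \ref{thm1}, for $\delta$ near $d$,
\[
S_n'(\delta)\to2c_\nu\e^{2\delta}\int_0^1(1+\log x)^2x^{2\delta-2d}\dd x\quad\text{in probability}.
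\]
The convergence is locally uniform because $S_n'$ is convex. The limit equals $2c_\nu\e^{2d}$ at $\delta=d$.

Let $\bar S_n$ be \eqref{Sn} with $|D_j|^2$ replaced by $n\sigma^2(\omega_j)$, so that $\bar S_n(d_n)=0$. By \eqref{EM}, $\bar S_n$ and $\bar S_n'$ have the same limits as $S_n$ and $S_n'$. Hence $d_n\to d$. Under \eqref{second}, the identity $\sum_j\ell_j=0$ gives $\bar S_n(d)=O(\omega_m^\beta)$, and so $d_n-d=O(\omega_m^\beta)$.

By Theorem \ref{thm2} and the mean value theorem,
\begin{equation}\label{lin}
\kappa^{1/2}(\hat d^{\,W}-d_n)=-\frac{1+o_P(1)}{2c_\nu}\cdot\frac{\kappa^{1/2}}{mb_n^2}\sum_jg_j|D_j|^2,\qquad g_j:=\ell_j\e^{2d_n\ell_j-2d}.
\end{equation}
Fix $0<\epsilon<d$. For large $n$ we have $|g_j|\le Cx_j^{2d-\epsilon}$. By \eqref{cs}, \eqref{EM} and Lemma \ref{lem2} (ii), replacing $D_j$ by $M_j$ in \eqref{lin} produces an error $O_P(\kappa^{1/2}/b_n)=O_P(1/\lambda)$. Let $M_j(k)$ be the sum of the first $k\wedge N$ terms of $M_j$. Expanding the squares,
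\begin{equation}\label{dec}
\frac{\kappa^{1/2}}{mb_n^2}\sum_jg_j|M_j|^2=\kappa^{-1/2}\sum_{k=1}^N\eta_k+\frac{2\kappa^{1/2}}{mb_n^2}\,{\rm Re}\,Q,
\end{equation}
where
\[
\eta_k:=\frac1{m\lambda^2}\sum_jg_j|\xi_k(\omega_j)|^2,\qquad Q:=\sum_{k=1}^N\sum_jg_j\e^{\ii\omega_jT_k}\xi_k(\omega_j)\overline{M_j(k-1)} .
\]

\noi\underline{Step 2.} The term $Q$ is negligible. Let $\xi'$ be a copy of $\xi$ independent of everything else, and put
\[
H(t,k):=\sum_jg_j\e^{\ii\omega_jt}\xi'(\omega_j)\overline{M_j(k)} .
\]
Since $Q$ is a sum of martingale differences, $\E|Q|^2=\E\sum_{k\le N}|H(T_k,k-1)|^2$. For $1\le t\le n$, the r.v.\ $k(t):=\#\{k\ge1:T_k<t\}$ is a stopping time bounded by $n$, and $k(T_k)=k-1$. The $T_k$ are distinct integers, and $H(t,\cdot)$ is a martingale given $\xi'$. Optional sampling and Parseval's identity give
\[
\E|Q|^2\le\sum_{t=1}^n\E|H(t,k(t))|^2\le\sum_{t=1}^n\E|H(t,n)|^2=\mu n^2\sum_jg_j^2\sigma^4(\omega_j)\le Cb_n^4\sum_jx_j^{-2\epsilon}\le Cmb_n^4 .
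\]
So the last term of \eqref{dec} is $O_P((\kappa/m)^{1/2})=o_P(1)$.

\smallskip
\noi\underline{Step 3.} The sum of the $\eta_k$. These are i.i.d.\ copies of a r.v.\ $\eta$, and $\E\eta=0$ by the definition of $d_n$. Since $\epsilon<1-\alpha/2$, we can choose $\varrho$ with $\alpha-1+\epsilon<\varrho/2<\alpha/2$. Write $r=R/\lambda$. The quantity $(r\wedge x^{-1})^2$ is at most $r^2$ and at most $r^{\varrho/2}x^{\varrho/2-2}$. As $2d-\epsilon+\varrho/2-2>-1$, Lemma \ref{lem2} (i) and \eqref{Vhat} give
\[
\eta^2+\psi^2(V_\lambda)\le CB^4\min\{r^2,r^\varrho\}.
\]
On $E_K$ the functions $\hat V_\lambda$ are uniformly bounded and uniformly Lipschitz. So \eqref{xiV} and the convergence of Riemann sums show that $\eta^2-\psi^2(V_\lambda)\to0$ uniformly on $E_K$. Lemma \ref{lem1} (ii), with $p=4$, yields
\[
\kappa^{-1}N\,\E\eta^2=(N\mu/n)\,\mu^{-1}\lambda^\alpha\E\eta^2\to\int\psi^2\dd\nu<\infty .
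\]
Since $\eta$ is bounded on $E_K$ and $\kappa\to\infty$, the Lindeberg condition follows from Lemma \ref{lem1} (i). By the martingale central limit theorem, $\kappa^{-1/2}\sum_{k\le N}\eta_k\limd N(0,\int\psi^2\dd\nu)$. With \eqref{lin} and \eqref{dec} this proves \eqref{clt}. Positivity of $v$ follows from Proposition \ref{prop1} (ii). \hfill$\Box$

\begin{rem}
Valid confidence intervals can be formed without knowing $\nu$. Fix $q\ge2$ and compute $\hat d^{\,W}$ on each of $q$ consecutive stretches of length $n$. By stationarity, \eqref{lin} and \eqref{dec} hold for each stretch. The leading terms are sums of $\eta_k$ over disjoint predictable sets of indices, so the martingale central limit theorem makes the $q$ estimators asymptotically independent. If $(n\omega_m^\alpha)^{1/2}(d_n-d)\to0$, their Student statistic centered at $d$ converges to the $t$-distribution with $q-1$ degrees of freedom.
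\end{rem}

\section{Examples}\label{s:ex}

For a r.v.\ $A$, let $\nu_A$ be the image of $\P(A\in\dd a)\,\alpha r^{-\alpha-1}\dd r$, $a\ne0$, $r>0$, under $(a,r)\mapsto a\1_{[0,r)}$. For $A=1$ this is, up to a constant, the scaling measure of the Telecom process \cite{gk,lps}. It suffices to check (S) on bounded Lipschitz functions. Hence the limit in (S) is unchanged if $V$ is perturbed by a sequence whose $\ell^1$-norm $\Delta$ satisfies $\P(\Delta>x)=o(x^{-\alpha})$.

In Examples 1--3 the amplitude $A$ is independent of the duration, $0<\E A^2<\infty$, and the duration has tail $\sim c_Rx^{-\alpha}$ with $c_R>0$.

\paragraph{Example 1.} (Error duration process \cite{parke}.) In class (I) let $W(t)=A\1(0\le t<R)$ and $B=1+2|A|$. Then (A$_p$) holds if $\E|A|^p<\infty$. Since $V_\lambda=A\1_{[0,R/\lambda)}$, conditioning on $A$ and dominated convergence give (S) with $\nu=c_R\nu_A$. Here
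\[
c_\nu=2c_R\E A^2\,\Gamma(1-\alpha)\cos(\pi\alpha/2),
\]
and $v$ in \eqref{clt} equals $\E A^4/(c_R(\E A^2)^2)$ times a constant depending only on $\alpha$.

\paragraph{Example 2.} (Infinite source Poisson process \cite{mrrs,frs}.) Sessions arrive according to a unit rate Poisson process on $\R$, and $X(t)$, $t\in\Z$, is the total amplitude of the sessions active at time $t$. The case $A=1$ is the M/G/$\infty$ queue. This process is in class (I), with $W_k$ collecting the sessions that arrive in $(k-1,k]$. Thus $W(t)=\sum_{i\le J}A_i\1(0\le t<R_i)$, where $J$ is Poisson and $R_i$ differs from the duration of session $i$ by at most $1$.

Take $B=1+2\sum_{i\le J}|A_i|$ and $R=1\vee\max_iR_i$. For $x\ge1$,
\[
\E[B^p\1(B>K,R>x)]\le\P(R_1>x)\,\E[JB^p\1(B>K)],
\]
so (A$_p$) holds if $\E|A|^p<\infty$. The sum $\Delta$ of all the $|A_i|R_i$ except the largest satisfies $\P(\Delta>x)\le C\E J^{2+2\alpha}x^{-2\alpha}$. Hence (S) holds with $\nu=c_R\nu_A$.

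\paragraph{Example 3.} (Renewal-reward process \cite{tl}.) In class (II) let $W(t)=A\1(0\le t<Z)$, with $A$ nonconstant. Then $V(t)=(A-\E A)\1(0\le t<Z)$. As in Example 1, (A$_p$) holds if $\E|A|^p<\infty$, and (S) holds with $\nu=\mu^{-1}c_R\nu_{A-\E A}$.

\paragraph{Example 4.} (ON/OFF process \cite{mrrs}.) In class (II) let $Z=Z^{\rm on}+Z^{\rm off}$ and $W(t)=\1(0\le t<Z^{\rm on})$, with independent $Z^{\rm on},Z^{\rm off}\in\N$. Assume $x^\alpha\P(Z^{\rm on}>x)\to c_{\rm on}$ and $x^\alpha\P(Z^{\rm off}>x)\to c_{\rm off}$, where $c_{\rm on}+c_{\rm off}>0$. With $B=2$, (A$_p$) holds for all $p$. Put $\pi_1:=\E Z^{\rm on}/\mu$. According to which period is longer, $V$ differs from $(1-\pi_1)\1_{[0,Z^{\rm on})}$ or from $-\pi_1\1_{[0,Z^{\rm off})}$ by at most $\Delta=2(Z^{\rm on}\wedge Z^{\rm off})$ in $\ell^1$. Since $\P(\Delta>x)=O(x^{-2\alpha})$, (S) holds with $\nu=\mu^{-1}(c_{\rm on}\nu_{1-\pi_1}+c_{\rm off}\nu_{-\pi_1})$.

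\medskip
Thus Theorem \ref{thm2} applies to all four models. So does Theorem \ref{thm3}, provided $\E A^4<\infty$ in Examples 1--3. In these three examples $\sigma^2(\omega)$ is, up to a bounded term, a constant multiple of
\[
\E|e_R(\omega)|^2=\frac{\omega}{2\sin^2(\omega/2)}\int_0^\infty\sin(\omega x)\P(R>x)\dd x,
\]
with $R_1$ in place of $R$ in Example 2. If the duration has tail $c_Rx^{-\alpha}(1+O(x^{-\beta}))$ with $0<\beta<2-\alpha$, the bound $|\sin(\omega x)|\le\omega x\wedge1$ gives \eqref{second}.

\section{Small values of the periodogram}\label{s:small}

It remains to prove Lemma \ref{lem3}. In class (II), changing one cycle shifts the phases of all later ones. We obtain independence by collecting cycles into groups of a prescribed total length. We then apply Esseen's inequality \cite{esseen}: for a r.v.\ $S$ in $\mathbb C=\R^2$ and $\rho>0$,
\begin{equation}\label{ess}
\sup_y\P(|S-y|\le\rho)\le C\rho^2\int_{|z|\le1/\rho}|\E\e^{\ii\langle z,S\rangle}|\,\dd z .
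\end{equation}
As in Hal\'asz \cite{halasz}, summands that are spread over both dimensions give a bound of order $1/n$ for fixed $\rho$. This is enough for a union bound over $m=o(n)$ frequencies.

\medskip
\noi{\bf Proof of Lemma \ref{lem3}.} Let $z_0$ be the greatest common divisor of the support of $Z$, and let $h$ be a large multiple of $z_0$. Cut the cycles $k=1,2,\dots$ into consecutive {\it groups}, closing a group as soon as its total length $\sum Z_k$ is at least $h$. The groups are i.i.d., and each has at most $h$ cycles. Call a group {\it exact} if its total length equals $h$. By the renewal theorem this has probability $u_h\to z_0/\mu$. For the first group put
\[
\zeta(\omega):=\sum_{k\text{ in the group}}\e^{\ii\omega(T_k-T_1)}\xi_k(\omega).
\]

\noi\underline{Step 1.} There are $c_0,C_0>0$ and a multiple $h_0$ of $z_0$ with the following property. Let $n$ be large, $h_0\le h\le c_0/\omega_m$ and $\omega\le\omega_m$. Then the difference $\tilde\zeta$ of two independent copies of $\zeta(\omega)$, each conditioned on exactness, satisfies
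\begin{equation}\label{spread}
v_h:=\E[|\tilde\zeta|^2\1(|\tilde\zeta|\le C_0h)]\ge ch^{3-\alpha}.
\end{equation}

Call a cycle {\it long} if $|\xi(0)|\ge4\epsilon h$, $R\le h/4$ and $BR\le Kh$. By (S),
\[
\liminf_{h\to\infty}h^\alpha\P(|\widetilde V(0)|>5\epsilon h)\ge\mu\,\nu(|\hat w(0)|>5\epsilon)=c\epsilon^{-\alpha}.
\]
Also $|\xi(0)-\widetilde V(0)|\le C$, and $h^\alpha\P(R>h/4\text{ or }BR>Kh)\le C$ for $K\ge1$. Hence we can fix $K>\E BR$ and a small $\epsilon>0$ such that, for large $h$, a cycle is long with probability at least $h^{-\alpha}$.

Call a string of cycles {\it regular} if all partial sums of its $\xi_k(0)$ are at most $\epsilon h$ in absolute value, $\sum B_kR_k\le Kh$, and $\max R_k\le h$. A regular string contains no long cycle, and its initial segments are regular. By the strong law of large numbers, a string of $h$ cycles is regular with probability tending to $1$. So the event $\mathcal E_0$ that the group is exact and regular has probability at least $c$.

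For $k\le h/(4\mu)$, let $\mathcal E_k$ be the event that:
\begin{itemize}
\item the cycles $1,\dots,k-1$ form a regular string of total length at most $h/2$;
\item cycle $k$ is long;
\item the remaining cycles of the group form a regular string, and the group is exact.
\end{itemize}
The first requirement has probability $1-o(1)$, uniformly in $k$. After the first two, the length still to be filled is a multiple of $z_0$ and is at least $h/4$. So the third has conditional probability $z_0/\mu+o(1)$. The events $\mathcal E_k$ are disjoint, and therefore $\mathcal E:=\bigcup_{k\ge1}\mathcal E_k$ has probability at least $ch^{1-\alpha}$.

On $\mathcal E_0$ we have $|\zeta(0)|\le\epsilon h$, and on $\mathcal E$ we have $|\zeta(0)|\ge2\epsilon h$. On both events $\sum B_kR_k\le3Kh$ and $T_k-T_1+R_k\le2h$ within the group. By \eqref{xi}, on these events
\[
|\zeta(\omega)|\le Ch,\qquad|\zeta(\omega)-\zeta(0)|\le C\big(\omega h+|a(\omega)-a(0)|\big)h\le\epsilon h/4,
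\]
provided $c_0$ is small and $n$ is large. If one copy belongs to $\mathcal E_0$ and the other to $\mathcal E$, then $\epsilon h/2\le|\tilde\zeta|\le C_0h$. This proves \eqref{spread}.

\smallskip
\noi\underline{Step 2.} Conditioning. Call $h$ {\it admissible} if $h=2^ih_0$ for some integer $i\ge0$ and $h\le\lambda\wedge(c_0/\omega_m)$. Consider the first $J_0:=\lfloor n/(2\mu h)\rfloor$ groups. Let $\mathcal H$ be generated by $T_1$ and their total lengths. Let $t_1,\dots,t_J$ be the starting times of the exact groups among them. Let $\Omega(h)\in\mathcal H$ be the event that $J\ge J_0u_h/2$ and that group $J_0+1$ starts no later than $n$.

The first $J_0$ groups contain at most $n/(2\mu)$ cycles. So the second requirement holds for all $h$ on the event $\{N>n/(2\mu)\}$. By Chebyshev's inequality, the first fails with probability at most $Ch/n$. The admissible $h$ add up to at most $2\lambda=o(n)$. Therefore $\Omega_n:=\bigcap_h\Omega(h)$ has probability tending to $1$.

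Given $\mathcal H$, on $\Omega(h)$, the r.v.\ $M_j$ is the sum of $\sum_{i\le J}\e^{\ii\omega_jt_i}\zeta_i$ and an independent term. Here the $\zeta_i$ are i.i.d.\ copies of $\zeta(\omega_j)$ conditioned on exactness. Let $\rho\ge C_0h$ and $|z|\le1/\rho$. By symmetrization and the inequality $1-\cos y\ge y^2/4$ for $|y|\le1$, the conditional characteristic function of $M_j$ at $z$ is at most $\e^{-q(z)/8}$ in modulus, where
\[
q(z):=\sum_{i\le J}\E\big[\langle z,\e^{\ii\omega_jt_i}\tilde\zeta\rangle^2\1(|\tilde\zeta|\le C_0h)\big].
\]
The nonnegative quadratic form $q$ has trace $Jv_h\ge cnh^{2-\alpha}$, by \eqref{spread}. Using only its larger eigenvalue in \eqref{ess}, we get
\begin{equation}\label{one}
\P(|M_j|\le\rho\mid\mathcal H)\le C\rho\,(nh^{2-\alpha})^{-1/2}.
\end{equation}
Since $2\langle z,y\rangle^2=|z|^2|y|^2+{\rm Re}(\bar z^2y^2)$, the smaller eigenvalue is at least $\frac12v_h\big(J-|\sum_i\e^{2\ii\omega_jt_i}|\big)$. Hence
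\begin{equation}\label{two}
\P(|M_j|\le\rho\mid\mathcal H)\le C\rho^2(nh^{2-\alpha})^{-1}\qquad\text{if}\quad\Big|\sum_{i\le J}\e^{2\ii\omega_jt_i}\Big|\le J/2 .
\end{equation}

\noi\underline{Step 3.} Conclusion. For (i), take $h=h_0$ and any fixed $\rho\ge C_0h_0$. The $t_i$ are distinct integers in $[1,n]$, so Parseval's identity gives $\sum_{l=0}^{n-1}|\sum_i\e^{\ii\omega_lt_i}|^2=nJ$. For $2m<n$, the condition in \eqref{two} therefore fails for at most $4n/J\le C$ indices $j\le m$. Apply \eqref{one} to these indices and \eqref{two} to the others. This gives
\[
\P\big(\min_{j\le m}|M_j|\le\rho,\ \Omega(h_0)\big)\le C_\rho\,(n^{-1/2}+m/n)\to0 .
\]

For (ii), by monotonicity we may assume $\rho\ge C_0h_0$. Take the largest admissible $h\le\rho/C_0$. Since $\lambda\omega_m$ is bounded, $h\ge c(\rho\wedge\lambda)$. By \eqref{one}, \eqref{bn} and $b_n^\alpha\le n$,
\[
\P(|M_j|\le\rho,\ \Omega_n)\le C\max\{\rho/b_n,\ (\rho^\alpha/n)^{1/2}\}\le C(\rho/b_n)^{\alpha/2}.
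\]
This proves Lemma \ref{lem3} and completes the proof of Theorem \ref{thm2}. \hfill$\Box$

\begin{thebibliography}{99}
\small

\bibitem{bill} Billingsley, P. (1999). {\it Convergence of Probability Measures}, 2nd ed. Wiley, New York.

\bibitem{dgh} Dalla, V., Giraitis, L. and Hidalgo, J. (2006). Consistent estimation of the memory parameter for nonlinear time series. {\it J. Time Series Anal.} 27, 211--251.

\bibitem{dhhs} Deo, R., Hsieh, M., Hurvich, C.M. and Soulier, P. (2006). Long memory in nonlinear processes. In: {\it Dependence in Probability and Statistics}, Lecture Notes in Statist. 187, 221--244. Springer, New York.

\bibitem{drr} Doukhan, P., Roueff, F. and Rynkiewicz, J. (2020). Spectral estimation for non-linear long range dependent discrete time trawl processes. {\it Electron. J. Statist.} 14, 3157--3191.

\bibitem{esseen} Esseen, C.G. (1968). On the concentration function of a sum of independent random variables. {\it Z. Wahrsch. verw. Gebiete} 9, 290--308.

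\bibitem{frs} Fa\"y, G., Roueff, F. and Soulier, P. (2007). Estimation of the memory parameter of the infinite-source Poisson process. {\it Bernoulli} 13, 473--491.

\bibitem{fl} Freedman, D. and Lane, D. (1980). The empirical distribution of Fourier coefficients. {\it Ann. Statist.} 8, 1244--1251.

\bibitem{gk} Gaigalas, R. and Kaj, I. (2003). Convergence of scaled renewal processes and a packet arrival model. {\it Bernoulli} 9, 671--703.

\bibitem{gph} Geweke, J. and Porter-Hudak, S. (1983). The estimation and application of long memory time series models. {\it J. Time Series Anal.} 4, 221--238.

\bibitem{halasz} Hal\'asz, G. (1977). Estimates for the concentration function of combinatorial number theory and probability. {\it Period. Math. Hungar.} 8, 197--211.

\bibitem{hh} Hall, P. and Heyde, C.C. (1980). {\it Martingale Limit Theory and Its Application}. Academic Press, New York.

\bibitem{hw} Hall, P. and Welsh, A.H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. {\it Ann. Statist.} 12, 1079--1084.

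\bibitem{hhs} Hsieh, M.-C., Hurvich, C.M. and Soulier, P. (2007). Asymptotics for duration-driven long range dependent processes. {\it J. Econometrics} 141, 913--949.

\bibitem{hms} Hurvich, C.M., Moulines, E. and Soulier, P. (2005). Estimating long memory in volatility. {\it Econometrica} 73, 1283--1328.

\bibitem{knight} Knight, K. (1991). On the empirical measure of the Fourier coefficients with infinite variance data. {\it Statist. Probab. Lett.} 12, 109--117.

\bibitem{kun} K\"unsch, H.R. (1987). Statistical aspects of self-similar processes. In: {\it Proceedings of the First World Congress of the Bernoulli Society}, Vol. 1, 67--74. VNU Science Press, Utrecht.

\bibitem{lps} Leipus, R., Pilipauskait\.e, V. and Surgailis, D. (2021). Aggregation of network traffic and anisotropic scaling of random fields. arXiv preprint, December 2021.

\bibitem{mrrs} Mikosch, T., Resnick, S., Rootz\'en, H. and Stegeman, A. (2002). Is network traffic approximated by stable L\'evy motion or fractional Brownian motion? {\it Ann. Appl. Probab.} 12, 23--68.

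\bibitem{parke} Parke, W.R. (1999). What is fractional integration? {\it Rev. Econom. Statist.} 81, 632--638.

\bibitem{robL} Robinson, P.M. (1995). Log-periodogram regression of time series with long range dependence. {\it Ann. Statist.} 23, 1048--1072.

\bibitem{robW} Robinson, P.M. (1995). Gaussian semiparametric estimation of long range dependence. {\it Ann. Statist.} 23, 1630--1661.

\bibitem{sato} Sato, K. (1999). {\it L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, Cambridge.

\bibitem{shaowu} Shao, X. and Wu, W.B. (2007). Local Whittle estimation of fractional integration for nonlinear processes. {\it Econometric Theory} 23, 899--929.

\bibitem{tl} Taqqu, M.S. and Levy, J.B. (1986). Using renewal processes to generate long-range dependence and high variability. In: {\it Dependence in Probability and Statistics}, 73--89. Birkh\"auser, Boston.

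\bibitem{vel} Velasco, C. (2000). Non-Gaussian log-periodogram regression. {\it Econometric Theory} 16, 44--79.

\end{thebibliography}

\end{document}
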